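\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact Minimax Rates for Density Estimation\\ Using a Shallow Generative Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kwon and Chae (2024) showed that maximum likelihood over shallow ReLU generators with a one-dimensional latent variable estimates a locally $\beta$-H\"older density on $\R^d$ at the Hellinger rate $n^{-\beta/(2\beta+d)}$ times a large power of $\log n$. This paper determines the logarithmic factor. For tails of order $\exp(-c|x|^\tau)$, the minimax rate under their assumptions is $\{(\log n)^{d/\tau}/n\}^{\beta/(2\beta+d)}$. The same generator, with any sufficiently large width, attains this rate up to a constant if the decoder noise is band-limited. Gaussian noise attains it under a mild oscillation condition, with a noise level $\sqrt{\log n}$ times the classical bandwidth. Without that condition, optimally tuned wide Gaussian models lose exactly the factor $(\log n)^{d\beta/(4\beta+2d)}$. All upper bounds can be attained without knowing the smoothness or the tail.
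\end{abstract}

\section{INTRODUCTION}

Let $X_1,\dots,X_n$ be independent observations from a distribution $P_0$ on $\R^d$ with density $p_0$. A variational autoencoder (VAE; Kingma and Welling, 2014) describes an observation as the output of a neural network, evaluated at a random latent variable, plus noise. Its target is the maximum likelihood estimator (MLE) in this model, which is an implicit estimator of $p_0$.

Kwon and Chae (2024) proved that one hidden layer and a scalar latent variable make this estimator nearly optimal. If $p_0$ is locally $\beta$-H\"older and $p_0(x)\lesssim\exp(-\tau_2|x|^{\tau_3})$, their Hellinger rate is
\begin{equation}\label{eq:KC}
n^{-\beta/(2\beta+d)}(\log n)^{\tau_3d+\tau_3+d+1/2}.
\end{equation}
(Their truncation radius $(\log n)^{\tau_3}$ presumes $\tau_3\ge1$; for $\tau_3<1$ one should read $1/\tau_3$ in place of $\tau_3$.) The width of the network is tuned to $\beta$ and $\tau_3$. It is natural to ask how much of the logarithm is due to the problem, how much to the estimator, and how much to the proof.

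We separate the three contributions. The minimax rate under the assumptions of Kwon and Chae is
\begin{equation}\label{eq:rate}
\epsilon_n=\left\{\frac{(\log n)^{d/\tau_3}}{n}\right\}^{\beta/(2\beta+d)},
\end{equation}
so the logarithm cannot be removed entirely. For Gaussian-type tails its exponent is below $d/4$, against $3d+5/2$ in \eqref{eq:KC}. With band-limited noise, the shallow generative MLE attains \eqref{eq:rate} for every $\beta>0$ and $d\ge1$, under weaker assumptions than theirs. With Gaussian noise it attains \eqref{eq:rate} under a mild additional condition. Without that condition we find the exact worst-case risk of wide Gaussian models, and it is larger than \eqref{eq:rate}. None of our upper bounds restricts the size of the network from above: the noise level alone regularizes the estimator.

Gaussian mixtures have long been used to estimate smooth densities. Kruijer et al.\ (2010), Shen et al.\ (2013) and Ghosal and van der Vaart (2017, Chapter 9) study Bayesian procedures, and Maugis-Rabusseau and Michel (2013) study a penalized MLE. Their rates, like \eqref{eq:KC}, contain logarithmic factors that are not matched by lower bounds. Dou et al.\ (2024) obtained rates free of logarithms for diffusion models, for compactly supported densities that are bounded below. That unbounded supports can change minimax rates is known for other losses; see Reynaud-Bouret et al.\ (2011).

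A second line of work treats densities that are themselves Gaussian mixtures (Genovese and Wasserman, 2000; Kim, 2014; Saha and Guntuboyina, 2020; Ma et al., 2024). Sharp Hellinger rates for this problem, including rates for the nonparametric MLE, are the subject of Chen and Wu (2026), Hundrieser and Manole (2026) and Wang and Li (2026). Compton et al.\ (2026) give optimal Kullback--Leibler rates for mixtures from a finite dictionary. Our oracle inequality is close in spirit to these works, and we claim no priority for its well-specified case. Here the model is misspecified and its variance tends to zero, so we prove the version that we need. To our knowledge, Lemma \ref{lem:approx}(b) and the four theorems below are new.

Section \ref{sec:model} describes the estimator. Section \ref{sec:main} gives the upper and lower bounds. Section \ref{sec:gauss} treats the limits of Gaussian noise and adaptation, and Section \ref{sec:concl} concludes. The proofs are in the appendices.

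\subsection{Notations and Definitions}

We write $|x|$ for the Euclidean norm, $\la x\ra=(1+|x|^2)^{1/2}$, and $d_H(p,q)=\|\sqrt p-\sqrt q\|_2$. For a function $K$, put $K_h(x)=h^{-d}K(x/h)$, and let $\cF K$ be its Fourier transform. The standard normal density is $\phi$ and the empirical measure is $\Pn$. A multi-index $k$ has order $k.=\sum_jk_j$. Throughout, $m$ is the largest integer strictly below $\beta$, and $n\ge3$. Unless stated otherwise, the constants $c,C$ and those hidden in $\lesssim$ and $\asymp$ depend only on $d$, the noise density and the constants in the assumptions. Estimators are assumed measurable.

\section{A LIKELIHOOD APPROACH TO SHALLOW GENERATIVE MODELS}\label{sec:model}

Let $Z$ be uniform on $[0,1]$, and let $\xi$ be independent of $Z$ with density $\psi$. Then $g(Z)+\sigma\xi$ has density
\[
p_{g,\sigma}(x)=\int_0^1\psi_\sigma(x-g(z))\,dz .
\]
Let $\cG(F,d_1,M)$ consist of the networks $g(z)=\sum_{j=1}^{d_1}v_j(a_jz-b_j)_+$ with $v_j\in\R^d$, all parameters bounded by $M$ in absolute value, and $\sup_{z\in[0,1]}\|g(z)\|_\infty\le F$. This is the generator class of Kwon and Chae. The sieve is
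\[
\cP=\{p_{g,\sigma}:g\in\cG(F,d_1,M),\ \sigma_{\min}\le\sigma\le\sigma_{\max}\}.
\]
We call $\hat p\in\cQ$ an \emph{$\eta$-sieve MLE} over a class $\cQ$ if $\Pn\log\hat p\ge\sup_{p\in\cQ}\Pn\log p-\eta$. Two kinds of noise are considered.

\medskip\noindent
\emph{Gaussian noise.} Here $\psi=\phi$ and $\sigma_{\max}=1$, as in Kwon and Chae.

\medskip\noindent
\emph{Band-limited noise.} Here $\sigma_{\max}=\sigma_{\min}$ and $\psi(x)=\prod_jf(x_j)$, where $f$ is a positive even Schwartz density, nonincreasing on $[0,\infty)$, and $\cF f$ vanishes outside $[-1,1]$. An example is $f(t)\propto\int_{|t|}^\infty s\,(\cF\chi)(s)^2ds$, for any nonzero real even smooth $\chi$ supported in $[-1/2,1/2]$.

\medskip
Let $\cM_\sigma$ be the convex set of all mixtures $\psi_\sigma*G$, with $G$ a probability measure on $\R^d$. For both kinds of noise, $\cP\subset\cM_{\sigma_{\min}}$.

\section{MAIN RESULTS}\label{sec:main}

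\subsection{Assumptions on True Density Function}

Kwon and Chae assume that $p_0$ has bounded derivatives up to order $m$ and that, for some function $L$,
\begin{equation}\label{eq:holder}
|D^kp_0(x+y)-D^kp_0(x)|\le L(x)e^{\tau_0|y|^2}|y|^{\beta-m}\qquad(k.=m,\ x,y\in\R^d).
\end{equation}
They add two conditions.

\medskip\noindent
(Tail 1) The quantity
\[
I(p_0)=\inf_L\int\Big\{\Big(\frac L{p_0}\Big)^2+\sum_{1\le k.\le m}\Big(\frac{|D^kp_0|}{p_0}\Big)^{2\beta/k.}\Big\}dP_0
\]
is finite. The infimum is over measurable $L$ satisfying \eqref{eq:holder}.

\medskip\noindent
(Tail 2) $p_0(x)\le\tau_1\exp(-\tau_2|x|^{\tau_3})$ for all $x$.

\medskip
Let $\cK$ be the class of such densities with $I(p_0)\le B$. We also allow $\tau_3=\infty$, in which case (Tail 2) means that $P_0(|X|\le\tau_1)=1$. For the upper bounds, the following local condition replaces \eqref{eq:holder} and (Tail 1).

\medskip\noindent
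(Smooth) There is a measurable $U:\R^d\to[1,\infty]$ with $\int U^{2\beta}dP_0\le B$ and the following property. If $p_0(x)>0$ and $U(x)<\infty$, there is a polynomial $t_x(y)=1+\sum_{1\le k.\le m}a_ky^k$ with $|a_k|\le U(x)^{k.}$ such that
\[
\left|\frac{p_0(x+y)}{p_0(x)}-t_x(y)\right|\le\{U(x)|y|\}^\beta\qquad\text{for }|y|\le1/U(x).
\]

By Taylor's theorem, every member of $\cK$ satisfies (Smooth) with a larger $B$. One takes $U$ to be a multiple of the maximum of $1$, $(L/p_0)^{1/\beta}$ and the $(|D^kp_0|/p_0)^{1/k.}$. Under (Smooth) there is $c_0=c_0(d,\beta)>0$ such that
\begin{equation}\label{eq:near}
p_0(x)/2\le p_0(x+y)\le2p_0(x)\qquad\text{if }p_0(x)>0,\ U(x)<\infty,\ |y|\le c_0/U(x).
\end{equation}
Thus $p_0$ varies by a bounded factor at scale $t$, outside a set of probability $O(t^{2\beta})$. One of our results needs an arbitrarily small polynomial margin in this statement.

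\medskip\noindent
(Oscillation) There is $\gamma>0$ such that, for each $t\in(0,1]$, all $x$ outside a set of $P_0$-probability at most $Bt^{2\beta+\gamma}$ satisfy $\sup_{|y|\le t}|p_0(x+y)/p_0(x)-1|\le Bt^\gamma$.

\medskip
This holds, for suitable $\gamma$ and $B$, if $U$ has a moment of any order above $2\beta$, as under the assumptions of Shen et al.\ (2013). Under (Tail 2) it also holds if $\log p_0$ is locally H\"older with a polynomially growing constant.

Let $\cH$ be the class defined by (Smooth) and (Tail 2), and let $\cH^\circ\subset\cH$ be the subclass satisfying (Oscillation). For $s>0$, let $\cH_s$ be the class defined by (Smooth) and the polynomial tail bound $P_0(|X|>r)\le\tau_1r^{-s}$ for $r>0$.

\subsection{Convergence Rate of a Sieve MLE}

We begin with the approximation error. For Gaussian noise, part (a) below is essentially Lemma 9.11 of Ghosal and van der Vaart (2017). Part (b) says that Gaussian mixtures resolve details that are finer than $\sigma$ by a factor $\sqrt{\log(1/\sigma)}$.

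\begin{lemma}\label{lem:approx}
Assume (Smooth), and let $0<\sigma\le1$.
\begin{enumerate}
\item[(a)] For either kind of noise, $\inf_{p\in\cM_\sigma}d_H(p,p_0)\lesssim\sigma^\beta$.
\item[(b)] For Gaussian noise, under (Oscillation), $\inf_{p\in\cM_\sigma}d_H(p,p_0)\lesssim\{\sigma/\sqrt{\log(2/\sigma)}\}^\beta$.
\end{enumerate}
\end{lemma}

Put $V_n=(\log n)^{d/\tau_3}$, so that $V_n=1$ for bounded support, and
\[
h_n=\Big(\frac{V_n}n\Big)^{\frac1{2\beta+d}},\qquad
\bar h_n=\Big(\frac{V_n(\log n)^{d/2}}n\Big)^{\frac1{2\beta+d}},\qquad
\epsilon_n=h_n^\beta,\qquad\bar\epsilon_n=\bar h_n^\beta .
\]

\begin{theorem}\label{thm:main}
Let $\beta>0$ and $0<\tau_3\le\infty$. Consider one of the following settings:
\begin{enumerate}
\item[(i)] $p_0\in\cH$, band-limited noise, $\sigma_{\min}=h_n$ and $r_n=\epsilon_n$;
\item[(ii)] $p_0\in\cH^\circ$, Gaussian noise, $\sigma_{\min}=h_n\sqrt{\log n}$ and $r_n=\epsilon_n$;
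\item[(iii)] $p_0\in\cH$, Gaussian noise, $\sigma_{\min}=\bar h_n$ and $r_n=\bar\epsilon_n$.
\end{enumerate}
There is a constant $C_0$ such that, whenever $n\ge C_0$ and
\[
F\ge C_0(\log n)^{1/\tau_3},\qquad M\ge C_0\,n(\log n)^{1/(2\tau_3)},\qquad d_1\ge C_0\,nr_n^2,
\]
every $r_n^2$-sieve MLE $\hat p$ over $\cP$ satisfies
\[
P_0\{d_H(\hat p,p_0)>C_0r_n\}\le3\exp(-nr_n^2)+n^{-2}.
\]
In particular, $\E\,d_H^2(\hat p,p_0)\lesssim r_n^2$.
\end{theorem}

Setting (iii) uses the model of Kwon and Chae with no additional assumption, and it already improves \eqref{eq:KC}. For bounded support, settings (i) and (ii) give $n^{-\beta/(2\beta+d)}$ with no logarithm. The proof applies to any sieve lying between $\cP$ and $\cM_{\sigma_{\min}}$, so deeper generators and larger latent dimensions give the same rates.

The rate in (i) and (ii) cannot be improved by any estimator.

\begin{theorem}\label{thm:lower}
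Let $B$ and $\tau_1$ be large enough, and let $\gamma\le\min(\beta,1)/2$. For large $n$,
\[
\inf_{\hat p}\sup_{p_0\in\cH^\circ}\E\,d_H^2(\hat p,p_0)\gtrsim\epsilon_n^2,\qquad
\inf_{\hat p}\sup_{p_0\in\cH_s}\E\,d_H^2(\hat p,p_0)\gtrsim n^{-2/(2+d/\beta+2d/s)} .
\]
If $\tau_3\le2$ and $\tau_0$ is large enough, the first bound also holds with $\cK$ in place of $\cH^\circ$.
\end{theorem}

Hence $\epsilon_n$ is the minimax rate on $\cH^\circ$, on $\cH$ and, in the stated range, on $\cK$. The function $L$ may vary over $\cK$. The end of Appendix \ref{app:lower} shows that a single fixed $L$ already forces a logarithmic exponent arbitrarily close to that of $\epsilon_n$.

We now outline the proof of Theorem \ref{thm:main}. A sufficiently wide network reaches almost the largest likelihood available in $\cM_{\sigma_{\min}}$, so $\hat p$ is an approximate MLE over a convex set. On a cube $[-R,R]^d$, this set lies extremely close to a linear space whose dimension has the order
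\[
D(\sigma,R)=\begin{cases}(\ell+R\sqrt\ell/\sigma)^d&\text{for Gaussian noise},\\ (\ell+R/\sigma)^d&\text{for band-limited noise},\end{cases}
\qquad\ell=\log(nR/\sigma).
\]
A global entropy bound would multiply this dimension by $\log n$. A volume argument that uses the concavity of the likelihood avoids the loss.

\begin{proposition}\label{prop:oracle}
Let $p_0$ be any density, $0<\sigma\le1$ and $R,t\ge1$. With probability at least $1-3e^{-t}$, every $\eta$-sieve MLE $\hat p$ over $\cM_\sigma$ satisfies
\[
d_H^2(\hat p,p_0)\le C\Big\{\inf_{p\in\cM_\sigma}d_H^2(p,p_0)+P_0(\|X\|_\infty>R)+\frac{D(\sigma,R)+t}n+\eta\Big\},
\]
where $C$ depends only on $d$ and $\psi$.
\end{proposition}

For Gaussian noise, the dimension corresponds to the bandwidth $\sigma/\sqrt{\log n}$. Lemma \ref{lem:approx}(b) shows that the bias corresponds to the same bandwidth, so the two logarithms cancel. This explains the choice of $\sigma_{\min}$ in setting (ii).

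\section{THE LIMITS OF GAUSSIAN NOISE AND ADAPTIVE ESTIMATION}\label{sec:gauss}

One might hope that a better proof would remove (Oscillation) from setting (ii). For wide networks this is false.

\begin{theorem}\label{thm:gauss}
Let the noise be Gaussian, let $\tau_3\le2$, and let $B,\tau_0,\tau_1$ be large enough. Fix $0<a<1/d$, and let $\sigma=\sigma_{\min}\in[n^{-a},1]$. Suppose that $F$ and $M$ are as in Theorem \ref{thm:main} and that $d_1\ge C_0V_n(\log n)^{d/2}\sigma^{-d}$, with $C_0$ large enough. For large $n$, every $n^{-1}$-sieve MLE $\hat p$ over $\cP$ satisfies
\[
\sup_{p_0\in\cK}\E\,d_H^2(\hat p,p_0)\asymp\sigma^{2\beta}+\frac{V_n(\log n)^{d/2}}{n\sigma^d},
\]
with constants that may also depend on $a$.
\end{theorem}

The minimum of the right-hand side over $\sigma$ has order $\bar\epsilon_n^2$, so the rate in setting (iii) is sharp. For $1\le\tau_3\le2$, the sieve of Kwon and Chae, which has $\sigma_{\min}=n^{-1/(2\beta+d)}$, satisfies the hypotheses. When its likelihood is maximized to within $1/n$, its exact worst-case rate is therefore
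\[
n^{-\beta/(2\beta+d)}(\log n)^{d/(2\tau_3)+d/4}.
\]

Since the width needs no tuning, adaptation reduces to the choice of $\sigma_{\min}$. Suppose that $2n$ observations are available. Put $\bar X=\max(1,\max_{i\le n}\|X_i\|_\infty)$ and $J=\lceil\log_2n\rceil$, and proceed as follows.
\begin{enumerate}
\item For $1\le j\le J$, let $\hat p_j$ be an $n^{-1}$-sieve MLE over $\cP$ based on the first $n$ observations, with $\sigma_{\min}=2^{-j}$, $d_1=2n+1$, $F=\bar X$ and $M=2n\sqrt{\bar X}$.
\item Let $\tilde p$ maximize the likelihood of the other $n$ observations over the convex hull of the $\hat p_j$.
\item Let $\hat p$ be the $\hat p_j$ that is closest to $\tilde p$ in $d_H$.
\end{enumerate}
This estimator is again a shallow generative model, and it uses none of the constants in the assumptions.

\begin{theorem}\label{thm:adapt}
The following bounds on $\E\,d_H^2(\hat p,p_0)$ hold for all $\beta,s>0$ and $0<\tau_3\le\infty$. With band-limited noise, the risk is $O(\epsilon_n^2)$ uniformly on $\cH$ and $O(n^{-2/(2+d/\beta+2d/s)})$ uniformly on $\cH_s$. With Gaussian noise, it is $O(\epsilon_n^2)$ uniformly on $\cH^\circ$ and $O(\bar\epsilon_n^2)$ uniformly on $\cH$.
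\end{theorem}

\section{CONCLUSIONS}\label{sec:concl}

A shallow generator with a scalar latent variable, fitted by maximum likelihood, attains minimax rates up to constants, and it can do so adaptively. Whether a logarithm is lost depends on the noise distribution and not on an excess of hidden units.

One case is not settled. Theorem \ref{thm:gauss} covers wide networks with $\sigma_{\min}\ge n^{-a}$, and it does not exclude that a narrower Gaussian model attains $\epsilon_n$ on all of $\cK$. Also, as in Kwon and Chae, the results concern approximate global maximizers of the likelihood and not the output of a particular training algorithm.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Baraud, Y. and Birg\'e, L. (2018). Rho-estimators revisited: general theory and applications. \emph{Ann. Statist.}, 46.
\item Blum, A. and Kalai, A. (1999). Universal portfolios with and without transaction costs. \emph{Mach. Learn.}, 35.
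\item Chen, J. and Wu, Y. (2026). Sharp regret--Hellinger bounds and optimal rates for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.
\item Compton, S., Lugosi, G., Mourtada, J., Qian, J. and Zhivotovskiy, N. (2026). Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142.
\item Dou, Z., Kotekal, S., Xu, Z. and Zhou, H. H. (2024). From optimal score matching to optimal sampling. arXiv:2409.07032.
\item Genovese, C. R. and Wasserman, L. (2000). Rates of convergence for the Gaussian mixture sieve. \emph{Ann. Statist.}, 28.
\item Ghosal, S. and van der Vaart, A. (2017). \emph{Fundamentals of Nonparametric Bayesian Inference}. Cambridge University Press.
\item Hazan, E., Agarwal, A. and Kale, S. (2007). Logarithmic regret algorithms for online convex optimization. \emph{Mach. Learn.}, 69.
\item Hundrieser, S. and Manole, T. (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.
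\item Kim, A. K. H. (2014). Minimax bounds for estimation of normal mixtures. \emph{Bernoulli}, 20.
\item Kingma, D. P. and Welling, M. (2014). Auto-encoding variational Bayes. \emph{Proc. ICLR}.
\item Kruijer, W., Rousseau, J. and van der Vaart, A. (2010). Adaptive Bayesian density estimation with location-scale mixtures. \emph{Electron. J. Stat.}, 4.
\item Kwon, H. K. and Chae, M. (2024). Minimax optimal density estimation using a shallow generative model with a one-dimensional latent variable. \emph{Proc. AISTATS}. arXiv:2305.06755.
\item Lindsay, B. G. (1983). The geometry of mixture likelihoods: a general theory. \emph{Ann. Statist.}, 11.
\item Ma, Y., Wu, Y. and Yang, P. (2024). On the best approximation by finite Gaussian mixtures. arXiv:2404.08913.
\item Maugis-Rabusseau, C. and Michel, B. (2013). Adaptive density estimation for clustering with Gaussian mixtures. \emph{ESAIM Probab. Stat.}, 17.
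\item Reynaud-Bouret, P., Rivoirard, V. and Tuleau-Malot, C. (2011). Adaptive density estimation: a curse of support? \emph{J. Statist. Plann. Inference}, 141.
\item Saha, S. and Guntuboyina, A. (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. \emph{Ann. Statist.}, 48.
\item Shen, W., Tokdar, S. T. and Ghosal, S. (2013). Adaptive Bayesian multivariate density estimation with Dirichlet mixtures. \emph{Biometrika}, 100.
\item Tsybakov, A. B. (2008). \emph{Introduction to Nonparametric Estimation}. Springer.
\item van de Geer, S. (1996). Rates of convergence for the maximum likelihood estimator in mixture models. \emph{J. Nonparametr. Stat.}, 6.
\item Wang, X. and Li, Z. (2026). Sharp Hellinger risk of the multivariate Gaussian NPMLE. arXiv:2611.31728.
\end{list}}

\appendix

\section{PROOFS OF THEOREMS \ref{thm:main} AND \ref{thm:adapt}}

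We start with the lemmas. The first uses a bounded likelihood score for convex models, as in van de Geer (1996) and Baraud and Birg\'e (2018). It also shrinks a convex set towards the maximizer and compares volumes, a device from online learning (Blum and Kalai, 1999; Hazan et al., 2007).

\begin{lemma}\label{lem:convex}
Let $S$ be a closed cube or $\R^d$, and let $\cV$ be a linear space of continuous integrable functions on $S$, of dimension at most $D$. Let $\cQ$ be a convex set of positive densities. Suppose that for each $p\in\cQ$ there is $q[p]\in\cV$ with $q[p]\ge p$ on $S$ and $\int_S(q[p]-p)\le1/n$. Then, for any density $p_0$ and $t\ge1$, with probability at least $1-3e^{-t}$, every $\eta$-sieve MLE $\hat p$ over $\cQ$ satisfies
\[
d_H^2(\hat p,p_0)\le C\Big\{\inf_{p\in\cQ}d_H^2(p,p_0)+P_0(S^c)+\frac{D+t}n+\eta\Big\},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
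Collapse $S^c$ to a point $\partial$ of unit measure, and send the observations outside $S$ to $\partial$. A density $p$ becomes $p^\dagger$, which equals $p$ on $S$ and $\int_{S^c}p$ at $\partial$. This does not increase Hellinger distances.

Let $\Theta$ be the set of $q\in\cV$ with $q\ge0$ and $\int_Sq\le1+1/n$, extended by $q(\partial)=1+1/n-\int_Sq$. It is bounded and convex, and we give it the Lebesgue measure $dq$ of its affine hull. For $p\in\cQ$ we have $q[p]\in\Theta$ and $q[p]\ge p^\dagger$ everywhere, so $\|q[p]-p^\dagger\|_1=1/n$.

Fix $\bar p\in\cQ$. Put $\bar q=\bar p^\dagger+n^{-1}1_{\{\partial\}}$ and $b=d_H^2(p_0^\dagger,\bar q)\le2d_H^2(p_0,\bar p)+2/n$. For $q\in\Theta$ define
\[
f_q=\frac{q-\bar q}{q+\bar q},\qquad\Delta(q)=\int\frac{(q-\bar q)^2}{q+\bar q}=-2\int f_q\bar q .
\]
The last equality holds because $q$ and $\bar q$ have the same mass. The map $q\mapsto f_q$ is concave and $|f_q|\le1$. Thus $\Delta$ is convex. Also $d_H^2(q,\bar q)\le\Delta(q)\le2d_H^2(q,\bar q)$.

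Write $p_0^\dagger=(\sqrt{\bar q}+v)^2$ with $\|v\|_2^2=b$. Since $\int f_q^2\bar q\le\Delta$, the Cauchy--Schwarz inequality gives
\[
|P_0f_q+\Delta/2|\le2\sqrt{b\Delta}+b\le\Delta/4+5b,\qquad P_0f_q^2\le2\Delta+2b .
\]
Put $\Lambda(q)=\frac1{16}\sum_if_q(X_i)$ and $W(q)=n\Delta(q)/256$. From $e^y\le1+y+y^2$ for $|y|\le1$ we obtain
\begin{equation}\label{eq:mgf}
\E e^{\Lambda(q)}\le e^{-2W(q)+nb},\qquad\E e^{-\Lambda(q)}\le e^{16W(q)+nb}.
\end{equation}

Let $\pi$ be the probability measure $A^{-1}e^{-W(q)}dq$ on $\Theta$, with mean $q_\pi$. The point $q^*=q[\bar p]$ has $\Delta(q^*)\le\|q^*-\bar q\|_1\le2/n$, so $W(q^*)\le1$. Restrict the integral defining $A$ to $(q^*+\Theta)/2$ and use convexity. This gives $A\ge2^{-D}e^{-1/2}A\int e^{W/2}d\pi$. By Jensen's inequality,
\begin{equation}\label{eq:piW}
W(q_\pi)\le\int W\,d\pi\le2D+1 .
\end{equation}

Let $N$ count the observations outside $S$. Each of the following fails with probability at most $e^{-t}$:
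\begin{equation}\label{eq:events}
\int_\Theta e^{\Lambda+W}dq\le Ae^{nb+t},\qquad-\int\Lambda\,d\pi\le16\int W\,d\pi+nb+t,\qquad N\le2nP_0(S^c)+t .
\end{equation}
Indeed, all three follow from Markov's inequality. The first uses \eqref{eq:mgf}. The second uses \eqref{eq:mgf} and $\log\E\exp(-\int\Lambda\,d\pi)\le\int\log\E e^{-\Lambda}d\pi$. The third uses $\E e^N\le e^{2nP_0(S^c)}$. Assume \eqref{eq:events} from now on.

Since $(\hat p+\bar p)/2\in\cQ$,
\[
-\eta\le\Pn\log\frac{2\hat p}{\hat p+\bar p}\le\Pn\frac{\hat p-\bar p}{\hat p+\bar p}.
\]
Put $\hat q=q[\hat p]$. The last ratio is at most $f_{\hat q}$ on $S$ and at most $f_{\hat q}(\partial)+2$ off $S$. Hence $16\Lambda(\hat q)\ge-n\eta-2N$.

Now restrict the first integral in \eqref{eq:events} to $(\hat q+\Theta)/2$. As $W\ge0$ is convex and $\Lambda$ is concave, Jensen's inequality gives
\[
e^{nb+t}\ge2^{-D}\int\exp\Big\{(\Lambda+W)\Big(\frac{\hat q+q}2\Big)\Big\}d\pi(q)
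\ge2^{-D}\exp\Big\{\frac{\Lambda(\hat q)}2+\frac12\int\Lambda\,d\pi+W\Big(\frac{\hat q+q_\pi}2\Big)\Big\}.
\]
With \eqref{eq:piW} and \eqref{eq:events}, this shows that $q_\pi$ and $(\hat q+q_\pi)/2$ are both within Hellinger distance $Cr$ of $\bar q$, where $r^2=b+P_0(S^c)+(D+t)/n+\eta$.

For $u,u'\ge0$ we have $|\sqrt u-\sqrt{u'}|\le4|\sqrt{(u+u')/2}-\sqrt{u'}|$. Thus $d_H(\hat q,q_\pi)\le Cr$, and so $d_H(\hat p^\dagger,p_0^\dagger)\le Cr$. Finally, $\int_{S^c}\hat p\le2d_H^2(\hat p^\dagger,p_0^\dagger)+2P_0(S^c)$, which gives $d_H^2(\hat p,p_0)\le3d_H^2(\hat p^\dagger,p_0^\dagger)+3P_0(S^c)$. Choose $\bar p$ within $1/n$ of the infimum.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $0<\sigma\le1$, $R\ge1$, $S=[-R,R]^d$ and $\zeta=\psi(0)/\{4n^3(2R)^d\}$. There are a space $\cV$ of polynomials, containing the constants and of dimension at most $CD(\sigma,R)$, and a bounded linear map $\Pi:C(S)\to\cV$, such that $\sup_S|p-\Pi p|\le\zeta$ for all $p\in\cM_\sigma$.
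\end{lemma}

\begin{proof}
Every $p\in\cM_\sigma$ extends to an entire function. For Gaussian noise, $|p(x+iy)|\le\sigma^{-d}e^{|y|^2/(2\sigma^2)}$. For band-limited noise, Fourier inversion gives $|p(x+iy)|\le\sigma^{-d}e^{\|y\|_1/\sigma}$.

For $0<u\le1$, let $A_u$ bound $|p|$ on $\{\|y\|_\infty\le2Ru\}$. This set contains the product of the Bernstein ellipses of $[-R,R]$ with parameter $e^u$. By Cauchy's estimate, the tensor Chebyshev coefficient of $p$ with index $k$ is at most $2^dA_ue^{-uk.}$ in absolute value. Let $\Pi$ retain the indices with $\max_ik_i<j$. The error on $S$ is at most $CA_uu^{-d}e^{-uj}$.

For Gaussian noise take $u=\min(1,\sigma\sqrt\ell/R)$ and $j=\lceil C\ell/u\rceil$; then $A_uu^{-d}\le e^{4d\ell}$. For band-limited noise take $u=1$ and $j=\lceil C(\ell+R/\sigma)\rceil$. In both cases the error is at most $\zeta$ if $C$ is large, and $\dim\cV=j^d$.
\end{proof}

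\noindent\emph{Proof of Proposition \ref{prop:oracle}.} Apply Lemma \ref{lem:convex} with $q[p]=\Pi p+\zeta$. Since $\psi(0)\le1$, we have $\int_S(q[p]-p)\le2\zeta(2R)^d\le1/n$. \qed

\medskip
The next lemma combines Carath\'eodory's theorem, as used by Lindsay (1983), with the step-function generator of Kwon and Chae.

\begin{lemma}\label{lem:net}
Let $\sigma=\sigma_{\min}$, $\bar X=\max(1,\max_{i\le n}\|X_i\|_\infty)$, $F\ge\bar X$ and $M\ge2n\sqrt{\bar X}$. Suppose that either $d_1\ge2n+1$, or $\bar X\le R$ and $d_1\ge CD(\sigma,R)$ with $C$ large enough. Then every $\eta$-sieve MLE over $\cP$ is an $(\eta+5/n)$-sieve MLE over $\cM_\sigma$.
\end{lemma}

\begin{proof}
Let $p=\psi_\sigma*G$. We modify $G$ in stages and track the values $p(X_i)$.

Clipping each coordinate of the mixing variable to $[-\bar X,\bar X]$ does not decrease any $p(X_i)$. Next replace $G$ by $(1-1/n)G+\Pn/n$. This loses at most a factor $1-1/n$ and ensures $p(X_i)\ge\psi(0)/n^2$.

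If $\bar X\le R$, apply Carath\'eodory's theorem to $\theta\mapsto\Pi\psi_\sigma(\cdot-\theta)$. It replaces $G$ by a measure on $[-\bar X,\bar X]^d$ with at most $\dim\cV+1$ atoms and the same $\Pi p$. Each $p(X_i)$ changes by at most $2\zeta\le p(X_i)/(2n)$. In either case, the same theorem applied to $\theta\mapsto(\psi_\sigma(X_i-\theta))_{i\le n}$ reduces the number of atoms to at most $n+1$ with no loss. We obtain $G=\sum_{j\le N}w_j\delta_{\theta_j}$ with $N\le n+1$ and $2N-1\le d_1$.

Divide $[0,1]$ into $N$ intervals of lengths $\{1-(N-1)/n^2\}w_j$, separated by the gaps $[z_j,z_j+n^{-2}]$. Put
\[
g(z)=\theta_1+n^2\sum_{j<N}(\theta_{j+1}-\theta_j)\{(z-z_j)_+-(z-z_j-n^{-2})_+\}.
\]
Write $(z-z_j)_+=M^{-1}(Mz-Mz_j)_+$, and realize the constant with the unit $(0\cdot z+M)_+$. Since $2n^2\bar X\le M^2$, we get $g\in\cG(F,d_1,M)$. As $g=\theta_j$ on the $j$th interval, $p_{g,\sigma}\ge(1-1/n)\psi_\sigma*G$. The total loss in $\Pn\log p$ is at most $5/n$.
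\end{proof}

\begin{lemma}\label{lem:smooth}
Assume (Smooth). Let $K$ be a Schwartz function with $\int K=1$, and let $h>0$. There is a function $A\ge0$ with $\int A\lesssim h^{2\beta}$ such that
\[
|K_h*p_0-p_0|\le C\min\{1,(hU)^\alpha\}p_0+A,
\]
where $\alpha=\min(\beta,1)$. If the moments of $K$ of orders $1,\dots,m$ vanish, one may take $\alpha=\beta$. The constants may depend on $K$.
\end{lemma}

\begin{proof}
Call $y$ \emph{far} from $x$ if $U(y)=\infty$ or $U(y)|x-y|>c_0$. Put $A(x)=\int_{y\text{ far}}|K_h(x-y)|p_0(y)\,dy$. Then
\[
\int A\le\iint|K_h(z)|\{U(y)|z|/c_0\}^{2\beta}dz\,dP_0(y)\lesssim h^{2\beta}.
\]
If $y$ is not far from $x$, then $p_0(y)\le2p_0(x)$ by \eqref{eq:near}. Hence $|K_h*p_0|\le2\|K\|_1p_0+A$. This proves the claim where $p_0(x)=0$ or $hU(x)>1$.

For the remaining $x$ and all $z$,
\[
|p_0(x+z)-p_0(x)t_x(z)|\le Cp_0(x)\{U(x)|z|\}^\beta+p_0(x+z)1\{x+z\text{ is far from }x\}.
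\]
For $U(x)|z|\le1$ this is (Smooth). For larger $z$ it follows from $|t_x(z)|\le C\{U(x)|z|\}^\beta$ and the preceding remark. Integrate against $|K_h(-z)|$. Finally, $\int K_h(-z)t_x(z)dz=1+O(hU(x))$, and this integral equals $1$ if the moments vanish.
\end{proof}

\noindent\emph{Proof of Lemma \ref{lem:approx}.} Choose a real Schwartz function $K$ such that $\cF K$ is even, equals $1$ near $0$, and is supported in the part of the unit ball where $\cF\psi>1/2$. Then $\int K=1$ and all other moments of $K$ vanish.

Let $T$ be the Schwartz function with $\psi_\sigma*T=K_h$, where $h$ is chosen below. Put $f=T*p_0$ and $\mu=\int f_-$. Let $G$ have density $f_+/(1+\mu)$, and put $p=\psi_\sigma*G$. Then $\|p-K_h*p_0\|_1\le2\mu$. By Lemma \ref{lem:smooth}, $|p-p_0|\le C(hU)^\beta p_0+A'$ with $\int A'\lesssim h^{2\beta}+\mu$. An inequality $|p-p_0|\le up_0+A'$ implies $(\sqrt p-\sqrt{p_0})^2\le4u^2p_0+2A'$, as one sees by distinguishing whether $A'\le up_0$. Therefore
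\[
d_H^2(p,p_0)\lesssim h^{2\beta}+\mu,
\]
and it remains to show that $\mu\lesssim h^{2\beta}$.

(a) Take $h=\sigma$. Then $T=\tilde K_\sigma$, where $\cF\tilde K=\cF K/\cF\psi$. Lemma \ref{lem:smooth} for $\tilde K$ gives $f_-\le Cp_01\{\sigma U>c\}+A$. Markov's inequality yields $\mu\lesssim\sigma^{2\beta}$.

(b) We may assume that $\sigma$ is small. For any $h>0$, the function $h^dT(h\,\cdot)$ has Fourier transform $\cF K(\xi)\exp\{\sigma^2|\xi|^2/(2h^2)\}$. This transform is supported in the unit ball, and each of its derivatives is $O(e^{\sigma^2/h^2})$. Hence, for every $N$,
\begin{equation}\label{eq:T}
\int(1+|z|/h)^N|T(z)|\,dz\le C_N\,e^{\sigma^2/h^2}.
\end{equation}
Put $\delta=\gamma/(2\beta+\gamma+2)$, $h=\sigma/\sqrt{\delta\log(1/\sigma)}$, $t=\sigma^{1-\delta}$ and $T'=T1\{|z|\le t\}$. By \eqref{eq:T}, $\|T\|_1\lesssim\sigma^{-\delta}$ and $\|T-T'\|_1\lesssim\sigma^{2\beta+1}$.

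Let $E$ be the set on which the bound in (Oscillation) holds at scale $2t$. If $x$ is within distance $t$ of some $y\in E$, then
\[
T'*p_0(x)\ge p_0(y)\Big\{\int T'-B(2t)^\gamma\|T\|_1\Big\}\ge0,
\]
because $\int T'\to1$ and $(1-\delta)\gamma>\delta$. For every other $x$, we have $|T'*p_0|(x)\le|T|*(p_01_{E^c})(x)$. Consequently
\[
\mu\le\|T\|_1P_0(E^c)+\|T-T'\|_1\lesssim\sigma^{(1-\delta)(2\beta+\gamma)-\delta}+\sigma^{2\beta+1}\lesssim\sigma^{2\beta+\delta}\lesssim h^{2\beta}.
\]
This completes the proof. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}.} Choose $R_n=C(\log n)^{1/\tau_3}\ge1$ such that $P_0(\|X\|_\infty>R_n)\le n^{-3}$. In all three settings $\ell\asymp\log(2/\sigma_{\min})\asymp\log n$, and substitution gives $D(\sigma_{\min},R_n)\asymp nr_n^2$. By Lemma \ref{lem:approx}, the distance from $p_0$ to $\cM_{\sigma_{\min}}$ is $O(r_n)$.

With probability at least $1-n^{-2}$ we have $\bar X\le R_n$. On this event, Lemma \ref{lem:net} shows that $\hat p$ is an $(r_n^2+5/n)$-sieve MLE over $\cM_{\sigma_{\min}}$. Apply Proposition \ref{prop:oracle} with $t=nr_n^2$. The bound in expectation follows because $d_H^2\le2$. \qed

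\medskip
\noindent\emph{Proof of Theorem \ref{thm:adapt}.} By Lemma \ref{lem:net}, $\hat p_j$ is a $(6/n)$-sieve MLE over $\cM_{2^{-j}}$. Integrating the tail bound of Proposition \ref{prop:oracle} gives, for all $R\ge1$,
\[
\E\,d_H^2(\hat p_j,p_0)\lesssim\inf_{p\in\cM_{2^{-j}}}d_H^2(p,p_0)+P_0(\|X\|_\infty>R)+D(2^{-j},R)/n .
\]
On $\cH$ and $\cH^\circ$, take $R=R_n$ and $2^{-j}$ of the order of $\sigma_{\min}$ in Theorem \ref{thm:main}. On $\cH_s$, put $r=n^{-1/(2+d/\beta+2d/s)}$ and take $R=r^{-2/s}$ and $2^{-j}\asymp r^{1/\beta}$. These noise levels exceed $1/n$, so in each case one of the $\hat p_j$ has the stated risk.

Condition on the first $n$ observations, and apply Lemma \ref{lem:convex} with $S=\R^d$, $\cV$ the span of the $\hat p_j$, and $q[p]=p$. It gives $\E\,d_H^2(\tilde p,p_0)\lesssim\min_j\E\,d_H^2(\hat p_j,p_0)+J/n$. By the definition of $\hat p$, we have $d_H(\hat p,p_0)\le d_H(\hat p_j,p_0)+2d_H(\tilde p,p_0)$ for every $j$. The term $J/n$ is negligible. \qed

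\section{PROOF OF THEOREM \ref{thm:lower}}\label{app:lower}

Put $\vartheta=\beta-m\in(0,1]$. We perturb a base density $w$, chosen together with a function $U_w\ge1$ and a length $R$ as follows:
\[
\begin{array}{llll}
\tau_3<\infty:&w\propto\exp(-8\tau_2\la x\ra^{\tau_3}),&U_w=\la x\ra^{\tau_3},&R=c(\log n)^{1/\tau_3};\\[2pt]
\tau_3=\infty:&w\propto\exp\{-1/(1-|x|^2)\}1\{|x|<1\},&U_w=4(1-|x|^2)^{-2},&R=1/(2d);\\[2pt]
\cH_s:&w\propto\la x\ra^{-d-s},&U_w=1,&R=h^{-2\beta/s}.
\end{array}
\]
In every case $h=(R^d/n)^{1/(2\beta+d)}$; in the third case the two equations are solved jointly. Then $h^{2\beta}$ has the order of the claimed lower bound. The function $U_w$ has all moments under $w$, and differentiation shows that
\begin{equation}\label{eq:w}
w(x+y)\asymp w(x),\qquad|D^kw(x+y)|\le C_kw(x)U_w(x)^{k.}\qquad\text{if }w(x)>0,\ |y|\le1/U_w(x).
\end{equation}
Let $Q=[0,R]^d$, and let $Q^+$ be its $1/4$-neighbourhood. In the first two cases, $w\ge h^{\vartheta/2}$ on $Q^+$ for small $c$ and large $n$.

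\emph{The hypercube.} Place $N=\lfloor R/h\rfloor^d$ disjoint cubes $x_j+(0,h)^d$ in $Q$. Fix a nonzero smooth $\chi$ with compact support in $(0,1)^d$ and $\int\chi=0$. For $\omega\in\{-1,1\}^N$ and a small constant $c_1$, put
\[
p_\omega=w+u,\qquad u(x)=\delta\sum_j\omega_j\sqrt{w(x_j)}\,\chi\Big(\frac{x-x_j}h\Big),\qquad\delta=c_1h^\beta R^{-d/2}.
\]
By \eqref{eq:w},
\begin{equation}\label{eq:u}
|D^ku|\le C_k\,\delta h^{-k.}\sqrt w\,1_Q .
\end{equation}
On $Q^+$, the ratio $\delta/\sqrt w$ is at most $h^{\beta/2}$ in the first two cases and at most $Cc_1$ in the third. So $w/2\le p_\omega\le2w$, and $p_\omega$ is a density satisfying the relevant tail bound.

Changing one coordinate of $\omega$ changes $p_\omega$ on one cube only, by a squared Hellinger distance of order $\delta^2h^d=c_1^2/n$. For small $c_1$, the $n$-fold products of neighbouring densities are thus within total variation distance $1/2$. Assouad's lemma (Tsybakov, 2008, Section 2.7.2) gives a maximal risk of order at least $N/n\asymp h^{2\beta}$. It remains to check that the $p_\omega$ lie in the stated classes.

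\emph{(Smooth).} Let $t_x$ be the Taylor polynomial of $p_\omega(x+\cdot)/p_\omega(x)$, and put
\[
U=C\{U_w+h^{-1}(\delta^2/w)^{1/(2\beta)}1_{Q^+}\},\qquad C\ge4 .
\]
For $|y|\le1/U(x)$, the Taylor remainder of $u$ is at most $C\delta\sqrt{w(x)}(|y|/h)^\beta1_{Q^+}(x)$. This follows from \eqref{eq:u} with $k.=m+1$ if $|y|\le h$ and with $k.=m$ otherwise. Together with \eqref{eq:w}, \eqref{eq:u} and $\delta/\sqrt w\le1$, it gives the required bounds on the remainder and on the coefficients. Moreover, $\int U^{2\beta}p_\omega\lesssim1+h^{-2\beta}\delta^2R^d\lesssim1$.

\emph{(Oscillation), in the first two cases.} The set $\{U_w>t^{-1/2}\}$ has probability $O(t^{2\beta+\gamma})$. Outside it, for $|y|\le t$,
\[
|p_\omega(x+y)/p_\omega(x)-1|\lesssim t^{1/2}+h^{\beta/2}\min(1,t/h)\lesssim t^\gamma .
\]

\emph{Membership of $\cK$.} Let $\tau_3\le2$. Then $\frac23\la x\ra^{\tau_3}\le\frac56\la x+y\ra^{\tau_3}+C(1+|y|^2)$. So, for large $\tau_0$,
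\begin{equation}\label{eq:global}
|D^kw(x+y)|\le C_kw(x+y)^{5/6}\le C_k'\,w(x)^{2/3}e^{\tau_0|y|^2}.
\end{equation}
Hence $w$ satisfies \eqref{eq:holder} with $L=Cw^{2/3}$, and $I(w)<\infty$.

Let $k.=m$. For $|y|\le\sqrt h$, \eqref{eq:u} gives
\[
|D^ku(x+y)-D^ku(x)|\lesssim\delta h^{-\beta}\sqrt{w(x)}\,1_{Q^+}(x)|y|^\vartheta .
\]
For $|y|>\sqrt h$, use $|D^ku|\lesssim h^\vartheta1_Q\lesssim h^{\vartheta/2}w^{5/6}$ and \eqref{eq:global}. The same difference is then at most $C|y|^\vartheta w(x)^{2/3}e^{\tau_0|y|^2}$. Thus $p_\omega$ satisfies \eqref{eq:holder} with
\[
L=C(w^{2/3}+R^{-d/2}w^{1/2}1_{Q^+}),
\]
and $\int L^2/p_\omega\lesssim1$. Finally, $|D^ku|\lesssim h^\vartheta1_Q\le w$ for $k.\le m$, so $I(p_\omega)\lesssim1$. \qed

\medskip
To obtain a fixed $L$, take $\nu>0$, $h=(R^{d+2\nu}/n)^{1/(2\beta+d)}$ and $\delta=c_1h^\beta R^{-d/2-\nu}$. The same argument works with $L=C(w^{2/3}+\la x\ra^{-d/2-\nu}w^{1/2})$, which does not depend on $n$. The lower bound becomes $\epsilon_n^2R^{-2\nu d/(2\beta+d)}$.

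\section{PROOF OF THEOREM \ref{thm:gauss}}

Let $w\propto\exp(-8\tau_2\la x\ra^{\tau_3})$, as in Appendix \ref{app:lower}. The functional $I$ is translation invariant. It is convex under mixing of positive densities, because $(u,v)\mapsto|u|^r/v^{r-1}$ is convex for $r\ge1$. We also use $|x+y|^{\tau_3}\le2|x|^{\tau_3}+2|y|^{\tau_3}$. Two lemmas treat the two terms of the bound.

\begin{lemma}\label{lem:bias}
For $0<\sigma\le1$ there is $p_0\in\cK$ with $\inf_{p\in\cM_\sigma}d_H^2(p,p_0)\gtrsim\sigma^{2\beta}$.
\end{lemma}

\begin{proof}
The class $\cM_\sigma$ decreases as $\sigma$ grows, so we may assume that $\sigma$ is small. Put $\mu=\sigma^{2\beta}$, and choose $x_*$ with $8\tau_2(|x_*|-2)^{\tau_3}=2\log(1/\mu)$. Then $w\lesssim\mu^2$ within distance $2$ of $x_*$. Define the densities
\[
q(x)\propto w(x-x_*)\{1+\tfrac12\cos(4\pi x_1/\sigma)\},\qquad p_0=(1-\mu)w+\mu q .
\]
By Leibniz's rule and \eqref{eq:global}, $q$ satisfies \eqref{eq:holder} with $L=C\sigma^{-\beta}w(\cdot-x_*)^{2/3}$, and $I(q)\lesssim\sigma^{-2\beta}$. Hence $I(p_0)\lesssim1$. Also $\mu q(x)e^{\tau_2|x|^{\tau_3}}\lesssim\mu e^{2\tau_2|x_*|^{\tau_3}}\lesssim1$. So $p_0\in\cK$.

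Put $y=(\sigma/4,0,\dots,0)$ and $\mathcal Df(x)=f(x)-e^{1/64}\{f(x+y)+f(x-y)\}/2$. For $p\in\cM_\sigma$, the Cauchy--Schwarz inequality gives $p(x)^2\le e^{1/16}p(x+y)p(x-y)$. Thus $\mathcal D\sqrt p\le0$.

The set where $|x-x_*|\le1$ and $\cos(4\pi x_1/\sigma)\ge1/2$ has volume at least $c$. On this set $p_0(x)\asymp\mu$ and $p_0(x\pm y)\le\{3/5+o(1)\}p_0(x)$ as $\sigma\to0$. Hence $\mathcal D\sqrt{p_0}\gtrsim\sqrt\mu$ there. Since $\mathcal D$ has norm at most $3$ on $L^2$, we get $\|\sqrt{p_0}-\sqrt p\|_2\gtrsim\sqrt\mu$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $n$ be large, $n^{-a}\le\sigma\le\bar h_n$ and $p_0=\phi_\sigma*w$. Then $p_0\in\cK$. With probability at least $c$, every $(6/n)$-sieve MLE $\hat p$ over $\cM_\sigma$ satisfies
\[
d_H^2(\hat p,p_0)\gtrsim\frac{V_n(\log n)^{d/2}}{n\sigma^d}.
\]
\end{lemma}

\begin{proof}
We have $I(p_0)\le I(w)$, and (Tail 2) holds because $\int e^{2\tau_2|z|^{\tau_3}}\phi_\sigma(z)dz\lesssim1$. So $p_0\in\cK$. The idea is to show that any mixture too close to $p_0$ can be perturbed so as to increase its likelihood.

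Put $\kappa=(1-ad)/10$, $h=\sigma/\sqrt{\kappa\log n}$ and $\rho=\sqrt\sigma$. Let $Q=[0,R]^d$, where $R=c(\log n)^{1/\tau_3}$ and $c$ is so small that $w\ge n^{-\kappa}$ within distance $3$ of $Q$. Let $Q^+$ be the $1$-neighbourhood of $Q$. Put $D=(R/h)^d$, so that the goal is $d_H^2(\hat p,p_0)\gtrsim D/n$. Note that $D$ grows polynomially in $n$ and that $nh^d\ge n^{9\kappa}$.

Within distance $2$ of $Q$, we have $p_0=\{1+o(1)\}w$, and $p_0$ varies by a factor $1+o(1)$ over distances $O(\rho)$. Also $p_0(y+z)\ge n^{-C}e^{-C|z|^2}$ for $y\in Q$ and all $z$. Call a quantity \emph{negligible} if it is uniformly $O(n^{-N})$ for every $N$.

\emph{Step 1: two events.} Put $h'=\sigma/(C\sqrt{\log n})$ with $C$ large. With probability tending to one, the following hold.
\begin{enumerate}
\item[(E1)] Every cube of the grid $h'\mathbb Z^d$ that meets $Q^+$ has $\Pn$-mass at most twice its $P_0$-mass.
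\item[(E2)] $\sup_{p\in\cM_\sigma}\Pn\log(p/p_0)\lesssim D\log n/n$.
\end{enumerate}
For (E1), use a Chernoff bound and a union bound; there are polynomially many cubes, and each has expected count at least $n^\kappa$.

For (E2), let $S=[-R_n,R_n]^d$, which contains the sample with probability at least $1-n^{-2}$. By Lemma \ref{lem:poly} and a volume bound, $\cM_\sigma$ has a $3\zeta$-net in the supremum norm on $S$, with centres in $\cM_\sigma$, of cardinality $e^{O(D\log n)}$. Adding $3\zeta$ to the centres gives majorants $q$ with $\int_Sq\le1+1/n$. Each has $\E\prod_i(q1_S/p_0)(X_i)\le e$. Markov's inequality and a union bound give (E2).

\emph{Step 2: a perturbation.} Let $K\ne0$ be a real odd Schwartz function with $\cF K$ supported in the unit ball. Define $T$ by $\phi_\sigma*T=K_h$, and put $T'=T1\{|z|\le\rho\}$ and $W=\phi_\sigma*T'$. Both $T'$ and $W$ are odd.

The estimate \eqref{eq:T} applies to this $K$ too. It shows that $\|T'\|_1\lesssim n^\kappa$ and that $\|W-K_h\|_\infty$ is negligible. For $|z|>2\rho$ we have $|W(z)|\lesssim n^\kappa\sigma^{-d}e^{-|z|^2/(8\sigma^2)}$. Hence $W(z)/p_0(y+z)$ is negligible for such $z$ and $y\in Q$.

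For $y\in Q$ put
\[
Y(y)=\frac1n\sum_i\frac{W(X_i-y)\sqrt{p_0(y)}}{p_0(X_i)} .
\]
The summands have mean zero, second moment of order $h^{-d}$, and fourth moment $O(n^\kappa h^{-3d})$. Thus $\E Y^2\asymp(nh^d)^{-1}$ and $\E Y^4\lesssim(nh^d)^{-2}$. H\"older's inequality gives $\E|Y|\asymp(nh^d)^{-1/2}$. Moreover $\E(\int_Q|Y|)^2\lesssim R^{2d}/(nh^d)$. By the Paley--Zygmund inequality, with probability at least $c$,
\begin{equation}\label{eq:PZ}
\int_Q|Y|\gtrsim R^d(nh^d)^{-1/2}.
\end{equation}
We work on the intersection of this event with (E1) and (E2).

For a small constant $t\in(0,1)$, put $\delta=t(nh^d)^{-1/2}\le n^{-4\kappa}$ and
\[
u=\delta\,T'*(1_Q\sqrt{p_0}\,\mathrm{sign}\,Y),\qquad b=(\phi_\sigma*u)/p_0 .
\]
Then $\int u=0$ and $|u|\lesssim n^{-3\kappa}1_{Q^+}\le n^{-2\kappa}w$. Hence $|b|\lesssim n^{-2\kappa}$. The bounds on $W$ also give $|b|\le C\delta p_0^{-1/2}1_{Q^+}$ up to a negligible term. By \eqref{eq:PZ} and (E1),
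\begin{equation}\label{eq:b}
\Pn b=\delta\int_Q|Y|\ge ctD/n,\qquad\Pn b^2\le Ct^2D/n+o(D/n),
\end{equation}
where $c$ and $C$ do not depend on $t$.

\emph{Step 3: comparison of likelihoods.} Put $\alpha=n^{-\kappa}$ and $p_1=(1-\alpha)\hat p+\alpha p_0$. Since $\alpha w+u\ge0$, the density $p_2=p_1+bp_0$ belongs to $\cM_\sigma$. By concavity and (E2),
\[
\Pn\log(p_1/\hat p)\ge-\alpha\Pn\log(\hat p/p_0)\ge-o(D/n).
\]
Put $v=\hat p/p_0-1$, $\Phi(v)=\min(v^2,|v|)$ and $r=p_0/p_1\le1/\alpha$. Then $|br|\lesssim n^{-\kappa}$, and we claim that
\[
\log(p_2/p_1)=\log(1+br)\ge b-5b^2-\Phi(v).
\]
If $|v|\le1/2$, this follows from $\log(1+br)\ge br-(br)^2$, $r\le2$ and $|r-1|\le2|v|$. If $|v|>1/2$, it follows from $\Phi(v)\ge1/4$. Outside $Q^+$, both $b$ and $\log(1+br)$ are negligible.

Now $\Pn\log(p_2/\hat p)\le6/n=o(D/n)$. With \eqref{eq:b} and $t$ small, we conclude that
\begin{equation}\label{eq:emp}
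\Pn\{1_{Q^+}\Phi(v)\}\gtrsim D/n .
\end{equation}

\emph{Step 4: from the sample to the population.} Let $K^\circ$ be a Schwartz function whose Fourier transform equals $1$ near $0$. The difference $f=\hat p-p_0$ satisfies $|\cF f(\xi)|\le2e^{-\sigma^2|\xi|^2/2}$. So $\|f-K^\circ_{h'}*f\|_\infty\le n^{-2}$ if the constant in $h'$ is large. Since $\|f\|_\infty\le\sigma^{-d}$, truncating the kernel at radius $\rho$ causes a negligible error. For $x\in Q^+$ we get
\[
|v(x)|\le2\int_{|x-y|\le\rho}|K^\circ_{h'}(x-y)|\,|v(y)|\,dy+O(n^{-1}).
\]
The function $\Phi$ is within a factor $2$ of the convex Huber function, and $\Phi(2v)\le4\Phi(v)$. By Jensen's inequality,
\[
\Phi(v(x))\lesssim\int_{|x-y|\le\rho}|K^\circ_{h'}(x-y)|\,\Phi(v(y))\,dy+n^{-1}.
\]
By (E1) and the rapid decay of $K^\circ$, for every $y$,
\[
\int_{Q^+}|K^\circ_{h'}(x-y)|\,1\{|x-y|\le\rho\}\,d\Pn(x)\lesssim p_0(y).
\]
Therefore
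\[
\Pn\{1_{Q^+}\Phi(v)\}\lesssim\int\Phi(v)p_0+n^{-1}\lesssim d_H^2(\hat p,p_0)+n^{-1},
\]
where we used $\Phi(v)\le6(\sqrt{1+v}-1)^2$. Comparison with \eqref{eq:emp} proves the lemma.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:gauss}.} Since $\tau_3\le2$, we have $D(\sigma,R_n)\asymp V_n(\log n)^{d/2}\sigma^{-d}$. By Lemma \ref{lem:net}, $\hat p$ is a $(6/n)$-sieve MLE over $\cM_\sigma$ with probability at least $1-n^{-2}$. The upper bound follows from Proposition \ref{prop:oracle} and Lemma \ref{lem:approx}(a).

For the lower bound, suppose first that $\sigma\ge\bar h_n$. Then $\sigma^{2\beta}$ is the larger of the two terms, and Lemma \ref{lem:bias} applies because $\hat p\in\cM_\sigma$. If $\sigma<\bar h_n$, the second term is the larger, and Lemma \ref{lem:var} applies. \qed

\end{document}
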